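# A Midpoint Proof of the Exactness of LP Detection in ISI Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the characterization of the intersymbol interference channels on which uncoded linear programming detection always returns a maximum-likelihood sequence. One explicit vector and the triangle inequality show that a fractional optimum is the midpoint of two distinct feasible points, and hence is not a vertex. The argument applies whenever each cycle of the channel graph has an even number of negative coefficients, and this condition is also necessary. The stronger condition in the 2007 preprint of Taghavi and Siegel is therefore sufficient, as stated there. It is not necessary, as we show with a channel of memory 2.

## I. Introduction

Maximum-likelihood (ML) detection on a channel with intersymbol interference (ISI) is a binary quadratic optimization problem. Trellis methods solve it at a cost exponential in the channel memory. A linear programming (LP) relaxation avoids this cost, but its solution may be fractional, so it is useful to know on which channels this never happens.

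Taghavi and Siegel [1] built such a relaxation from the parity-check inequalities of Feldman *et al.* [3]. Their main result, Theorem 1 of [1], states that it is exact for all inputs and all noise if and only if no negative coefficient lies on a cycle of the channel graph. They call this the weak nonnegativity condition (WNC). The "only if" part is false as printed, because only cycles with an *odd* number of negative coefficients are obstructions. All our references are to the preprint. We have not compared its statement with that of the later journal version [2], and we claim no priority for the correction.

Indeed, the parity condition is Harary's notion of balance [4], and its role in quadratic optimization is well known. Hansen and Simeone [5] related it to total unimodularity. Misener *et al.* [6] characterized the exactness of the McCormick relaxation by cycle parity, and Boland *et al.* [7] gave a proof through half-integral points and cut weights. The shortest arguments we know first complement some variables to make all coefficients nonnegative. They then either round at a random threshold, as in Bertsimas *et al.* [8], or move a set of fractional coordinates by a sufficiently small amount, as in Weller *et al.* [9].

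In this work, we replace both stages by one formula. Balance supplies a vector of signs $b$, and we move an LP optimum $u\in[-1,1]^n$ forward and backward by
$$d_t=b_t\,(1-|u_t|).$$
The triangle inequality shows that the optimum is the midpoint of the two resulting feasible points. At a vertex this forces $d=0$, which is the assertion that $u$ is binary. The proof uses no result of [1], and needs only the fact that a linear function on a polytope attains its maximum at a vertex.

Section II sets up the relaxation. Section III proves the theorem, relates it to WNC, and compares the proof with earlier ones. Section IV concludes.

## II. Relaxation of the Detection Problem

### A. Channel Model

A word $x\in\{0,1\}^n$ is sent in the bipolar form $u_t=1-2x_t$, and the receiver observes
$$r=Hu+\text{white Gaussian noise}.$$
For a partial-response (PR) channel $h(D)=\sum_{i=0}^{\mu}h_iD^i$, the matrix $H$ is $n\times n$ with entries $H_{ts}=h_{t-s}$, where $h_i=0$ outside $0\le i\le\mu$. Our proofs hold for any real matrix $H$ with $n$ columns, so they also cover two-dimensional ISI.

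### B. ML Detection

Put $q=H^Tr$, and put $\lambda_{st}=-(H^TH)_{st}$ for $s\ne t$. The *channel graph* $G$ has nodes $1,\dots,n$ and an edge $st$ whenever $\lambda_{st}\neq0$. We write $\sigma_{st}\in\{\pm1\}$ for the sign of $\lambda_{st}$, and call the edge positive or negative accordingly.

Expanding $\|r-Hu\|^2$ and using $u_t^2=1$ shows that the ML sequences are the maximizers of
$$q^Tu+\sum_{st\in G}\lambda_{st}u_su_t\qquad\text{over }u\in\{\pm1\}^n. \tag{1}$$

In the PR Tanner graph of [1], each edge $st$ is a check node, joined to $x_s$, $x_t$ and a state bit $z_{st}=x_s\oplus x_t$. The coefficient written $\lambda_{t,j}$ there belongs to our edge between $t-j$ and $t$. As in [1], checks with coefficient zero are omitted. State bits have degree one, so the cycles of the Tanner graph correspond to those of $G$.

### C. Problem Relaxation

The relaxation in [1] lets all bits range over $[0,1]$ and replaces each check by
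$$|x_s-x_t|\le z_{st}\le 1-|x_s+x_t-1|.$$
In the bipolar variables $u_t=1-2x_t$ and $w_{st}=1-2z_{st}$, it reads
$$\begin{aligned}
\text{Maximize}\quad& q^Tu+\sum_{st\in G}\lambda_{st}w_{st},\\
\text{Subject to}\quad& u\in[-1,1]^n,\qquad |u_s+u_t|-1\le w_{st}\le 1-|u_s-u_t|\quad(st\in G).
\end{aligned}\tag{2}$$

The interval allowed for $w_{st}$ contains $u_su_t$, because $(1\pm u_s)(1\pm u_t)\ge0$ for all four choices of sign. It contains nothing else when $u_s,u_t\in\{\pm1\}$. We call a feasible point *integral* if $u\in\{\pm1\}^n$. On integral points the objective equals (1), so an integral optimum is an ML sequence.

The variable $w_{st}$ is restricted only by its own interval, and the objective pushes it to the end indicated by $\sigma_{st}$. Hence every optimum has the form
$$p(u)=(u,w(u)),\qquad w_{st}(u)=\sigma_{st}\bigl(1-|u_s-\sigma_{st}u_t|\bigr). \tag{3}$$
The point $p(u)$ is feasible for every $u\in[-1,1]^n$.

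## III. Exactness Analysis of Uncoded Detection

For a given $r$, we say that the relaxation is *exact* if every optimal vertex of (2) is integral, and that it *fails* if no optimal point is integral. One cannot require every optimal point to be integral, since at $r=0$ the point $p(0)$ is optimal on every channel. Following [1], a channel is *LP-proper* if the relaxation is exact for every input and every noise vector.

### A. LP-Proper Channels: The Midpoint Argument

**Theorem 1.** *A channel is LP-proper if and only if it satisfies the following condition.*

> **Balance Condition (BC):** *Every cycle of $G$ contains an even number of negative edges.*

*If BC is violated, then the relaxation fails with positive probability, whatever sequence is transmitted.*

*Proof:* We use Harary's observation [4] that BC is equivalent to the existence of $b\in\{\pm1\}^n$ with
$$b_s=\sigma_{st}b_t\qquad\text{for every edge }st. \tag{4}$$
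Multiplying (4) around a cycle gives BC. Conversely, choose $b$ to satisfy (4) along a spanning forest. Each remaining edge closes a cycle with the forest, and BC for that cycle gives (4) for that edge.

*1) Sufficiency:* Let $b$ satisfy (4), let $p(u)$ be an optimal vertex, and set $d_t=b_t(1-|u_t|)$. Then $u\pm d\in[-1,1]^n$. On each edge, (4) gives $d_s-\sigma_{st}d_t=b_s(|u_t|-|u_s|)$, so by the triangle inequality
$$|d_s-\sigma_{st}d_t|\le|u_s-\sigma_{st}u_t|. \tag{5}$$
Since $|a+c|+|a-c|=2|a|$ whenever $|c|\le|a|$, (3) and (5) give
$$p(u)=\tfrac12\,p(u+d)+\tfrac12\,p(u-d). \tag{6}$$
A vertex is not the midpoint of two distinct feasible points. Thus $d=0$, that is, $u\in\{\pm1\}^n$.

*2) Necessity:* Suppose that BC is violated. Let $\Lambda$ be the sum, and $m>0$ the minimum, of $|\lambda_{st}|$ over the edges. The feasible point $p(0)$ has value $\Lambda$. No sign vector satisfies (4), so every integral point has $u_su_t=-\sigma_{st}$ on some edge, and has value at most $\|q\|_1+\Lambda-2m$.

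The relaxation therefore fails whenever $\|H^Tr\|_1<2m$. This holds in a neighborhood of $r=0$, which has positive probability for every transmitted sequence. ∎

The derivation of (6) used only (5) and $u\pm d\in[-1,1]^n$. A different choice of $d$ recovers Corollary 1 of [1], a form of the half-integrality theorem in Padberg [10].

**Corollary 1.** *On any channel, every optimal vertex has $x\in\{0,\frac12,1\}^n$.*

*Proof:* Take $d_t=\phi(u_t)$, where $\phi(v)=v(1-|v|)$. Then $u\pm d\in[-1,1]^n$. The function $\phi$ is odd and $|\phi'|\le1$ on $[-1,1]$, so (5) holds. By (6), $d=0$, and hence $u_t\in\{-1,0,1\}$ for all $t$. ∎

The same identity handles a solver that returns an optimum other than a vertex. For nonnegative coefficients, the following rule is a case of threshold rounding [8].

**Corollary 2.** *Let $b$ satisfy (4), and let $p(u)$ be any optimum. Replacing every $u_t\notin\{\pm1\}$ by $b_t$ gives an ML sequence.*

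*Proof:* With $d_t=b_t(1-|u_t|)$, (6) shows that $p(u+d)$ is also optimal. The step $u\mapsto u+d$ changes $\alpha_t=1+b_tu_t$ into $\min(2\alpha_t,2)$. After finitely many steps, each zero $\alpha_t$ is still zero and each positive $\alpha_t$ equals 2. This is the stated vector. ∎

### B. Implications for the WNC

Under WNC every cycle has zero negative edges, so BC holds. Theorem 1 therefore contains the whole "if" part of [1, Theorem 1]. It also proves the "only if" part for every channel on which that part is true. The exceptions are precisely the channels that satisfy BC but not WNC, and such channels exist.

**Lemma 1.** *For every $n\ge3$, the channel $h(D)=2+D-D^2$ is LP-proper and violates WNC.*

*Proof:* The nonzero coefficients are
$$\lambda_{t-1,t}=-1\quad(2\le t<n),\qquad \lambda_{n-1,n}=-2,\qquad \lambda_{t-2,t}=2\quad(3\le t\le n).$$
The triangle on nodes $1,2,3$ contains negative edges, so WNC is violated. The vector $b_t=(-1)^t$ satisfies (4), so Theorem 1 applies. ∎

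The example does not depend on our treatment of ties. Multiplying the $t$-th input and output by $(-1)^t$ turns this channel into $2-D-D^2$, which satisfies WNC. The two channels thus have the same linear programs, up to relabeling.

The necessity argument in [1] takes the cyclic system $x_1+x_2=\dots=x_l+x_1=1$ to have full rank. For even $l$ it does not, and $(0,1,\dots,0,1)$ is an integral solution.

BC is also needed for the two-dimensional example in [1], with impulse response $\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$. When the full convolution is observed, its coefficients are $+1$ at displacements $\pm(1,1)$, $-1$ at displacements $\pm(1,-1)$, and zero elsewhere. On an array of size at least $3\times3$, some negative edges lie on 4-cycles, so WNC is violated. However, $b_{(i,j)}=(-1)^{\lfloor (i-j)/2\rfloor}$ satisfies (4), and the channel is LP-proper, as claimed in [1].

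### C. Comparison with Earlier Proofs

The elimination of the state variables in (3) and the test at $r=0$ come from [1]. The simplification is in the sufficiency step, where the earlier routes need the following.

1. The proof in [1] analyzes the breakpoints of a piecewise-linear function, forms a graph of active equations, contracts its positive edges, and counts equations. It covers only WNC.
2. The route of [5] goes through total unimodularity and the integrality theorem for such matrices. That of [7] needs a reduction to half-integral points and a cut formula at those points.
3. Small perturbations, as in [9], require selecting the coordinates to move, choosing a step small enough to preserve the inactive constraints, and checking the edges by type.
4. Threshold rounding [8] is the shortest of these routes. One complements variables and checks that the problem keeps its form. One then introduces the family of all threshold roundings, and integrates the node and edge terms over the threshold.

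The present proof has no complementation, selection of coordinates, step size, case analysis on edges, or integration. Its only verification is (5), and the same inequality yields half-integrality.

Testing a vertex by a symmetric perturbation is a classical idea; see Nemhauser and Trotter [11]. When $b$ is constant, our two points reduce to the familiar truncations $\min(2x,1)$ and $\max(2x-1,0)$. What we add is the signed formula for $d$ and its verification by the triangle inequality, which we have not seen used for this theorem.

## IV. Conclusion

Uncoded LP detection is exact for every received vector precisely when the channel graph is balanced. Sufficiency follows from one midpoint identity, which also gives half-integrality on arbitrary channels and a rounding rule for ties. Necessity follows by evaluating the objective at the center of the cube. This establishes the sufficiency of WNC claimed in [1], and replaces the claim of its necessity by the correct one.
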